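\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Sig}{\Sigma_2^{\mathrm p}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\ARG}{\mathrm{ARG}}
\newcommand{\CHK}{\mathrm{ARG\text{-}Check}}
\newcommand{\REL}{\mathrm{ARG\text{-}Rel}}
\newcommand{\WFP}{\mathrm{WFP}}
\newcommand{\x}{\bar x}
\newcommand{\eps}{\varepsilon}
\newcommand{\problemdef}[3]{\begin{quote}\emph{Problem:} #1\\
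\emph{Instance:} #2\\ \emph{Question:} #3\end{quote}}

\title{Complexity Classifications for Logic-Based Argumentation\\
over Arbitrary Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In logic-based argumentation a claim is backed by a minimal consistent set of
formul\ae\ drawn from a knowledge base. Creignou, Egly and Schmidt classified
the existence, verification and relevance problems for Boolean constraint
languages. We classify these problems over every finite domain, allowing
independent languages for the knowledge base and the claim. Existence is in
$\PT$ or complete for $\NP$, $\coNP$ or $\Sig$. Verification is in $\PT$ or
complete for $\NP$ or $\DP$, and the $\NP$-complete case has no counterpart in
the Boolean classification. Relevance is in $\PT$ or complete for $\NP$ or
$\Sig$. We also classify the warranted formula problem on argument trees, which
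was left open even for Boolean languages. It is in $\PT$ or complete for $\NP$,
$\coNP$, $\Sig$ or $\PSPACE$. Finally, we classify all four problems for claims
consisting of one constraint. All the criteria are decidable.
\end{abstract}

\section{Introduction}

Argumentation models reasoning from conflicting information. Its abstract form
\cite{Dung} takes the arguments and their attacks as given. Its logic-based form
\cite{BH01,BH08}, which is our subject, derives both from a knowledge base
$\Delta$. An argument is then a claim $\alpha$ together with a minimal
consistent subset of $\Delta$ that entails it.

The associated computational tasks are hard. In full propositional logic the
existence of an argument is $\Sig$-complete \cite{PWA}, and deciding whether a
claim survives the exchange of counterarguments is $\PSPACE$-complete \cite{HG}.
One would therefore like to know exactly which restrictions on the formul\ae\
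lower the complexity.

Restrictions on the connectives were classified in \cite{CSTW}. Creignou, Egly
and Schmidt \cite{CES} treated Schaefer's framework, where formul\ae\ are
conjunctions of constraints from a fixed Boolean language. Later work added
parameterized \cite{MMS} and quantitative \cite{HMMS} analyses, again for
Boolean formul\ae. To our knowledge no classification is known for a larger
domain. The conclusion of \cite{CES} raises two further questions: what happens
for other kinds of claims, and whether these fragments make the warranted
formula problem easier.

We fix an arbitrary finite domain, a language $\Gamma$ for the knowledge base
and a language $\Lambda$ for the claim, and classify four problems:
\begin{itemize}
\item $\ARG$: does $\Delta$ contain an argument for $\alpha$?
\item $\CHK$: is a given pair $(\Phi,\alpha)$ an argument?
\item $\REL$: does some argument for $\alpha$ use a given $\psi\in\Delta$?
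\item $\WFP$: is some argument for $\alpha$ undefeated in its argument tree?
\end{itemize}
Table~\ref{tab} gives the result. The theorems of \cite{CES} concern its first
three blocks in the case of a two-element domain and $\Lambda=\Gamma$. The last
block answers the question on warrant. In particular, $\WFP$ remains
$\PSPACE$-complete for Horn, 2-CNF and affine formul\ae, and drops to $\NP$ for
conjunctions of literals.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Problem & Condition & $(\Gamma,\Lambda)$ tame & not tame\\
\hline
$\ARG$ & $\Gamma$ is $\eps$-valid & $\PT$ & $\coNP$\\
 & otherwise & $\NP$ & $\Sig$\\
\hline
$\CHK$ & $\Gamma$ has a Siggers polymorphism & $\PT$ & $\DP$\\
 & otherwise & $\NP$ & $\DP$\\
\hline
$\REL$ & $(\Gamma,\Lambda)$ is local & $\PT$ & impossible\\
 & otherwise & $\NP$ & $\Sig$\\
\hline
$\WFP$ & $\Gamma$ is $\eps$-valid & $\PT$ & $\coNP$\\
 & $\Gamma$ is Helly, not $\eps$-valid & $\NP$ & $\Sig$\\
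 & $\Gamma$ is not Helly & $\PSPACE$ & $\PSPACE$\\
\hline
\end{tabular}
\caption{The classification for nondegenerate pairs $(\Gamma,\Lambda)$. Entries
other than $\PT$ denote completeness. Degenerate pairs give trivial problems.
The conditions are defined in Sections~\ref{sec:prel}--\ref{sec:tools}.}
\label{tab}
\end{table}

The Boolean proofs rely on Post's lattice, and no comparable description exists
for larger domains. Nor do co-clones suffice. They determine the complexity of
$\ARG$ and $\CHK$ on two elements \cite{CES}, but fail to do so on four
(Example~\ref{ex:four}). The reason is that argumentation only asks for
entailment from \emph{consistent} premises, and this can be easy even when
consistency is hard. We apply the dichotomy theorem of Bulatov and Zhuk to a
structure on the set of all self-maps of the domain. This shows that entailment
from consistent premises is either tractable or simulates propositional
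unsatisfiability clause by clause. For $\WFP$ there is a second boundary, which
turns out to be the one between vertex geography and edge geography on
undirected graphs.

Sections~\ref{sec:prel} and~\ref{sec:problems} contain the background and the
definitions, and Section~\ref{sec:tools} develops the tools. The four problems
are classified in Sections~\ref{sec:arg}--\ref{sec:wfp}.
Section~\ref{sec:single} treats claims consisting of one constraint, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

\subsection{Complexity theory}

We refer to \cite{Pap} for the complexity classes used here. Completeness is
meant under polynomial-time many-one reductions, and the reductions we construct
run in logarithmic space. In a 3-CNF, clauses have at most three literals.
Besides 3-SAT we use the following standard problems.

\problemdef{SAT-UNSAT ($\DP$-complete).}{3-CNFs $F,G$ on disjoint variables.}
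{Is $F$ satisfiable and $G$ unsatisfiable?}

\problemdef{QSAT$_2$ ($\Sig$-complete).}{A 3-CNF $F$ and a set $V$ of its
variables.}{Is there an assignment to $V$ that extends to no model of $F$?}

In \emph{undirected geography} two players alternately move a token along the
edges of a graph, starting from a given vertex. A player who cannot move loses.
In the \emph{vertex} version no vertex may be visited twice, and in the
\emph{edge} version no edge may be traversed twice.

\begin{theorem}[\cite{FSU}]\label{thm:geo}
The winner of undirected vertex geography can be determined in polynomial time.
For undirected edge geography the problem is $\PSPACE$-complete.
\end{theorem}

Subdividing every edge twice does not change the winner of edge geography, so we
may assume that the graph is simple.

\subsection{Constraint languages and $\Gamma$-formul\ae}

Throughout, $D$ is a finite nonempty set, and $\Gamma$ and $\Lambda$ are finite
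sets of relations of positive arity on $D$. The relations in $\Gamma$ are
nonempty. A \emph{$\Gamma$-formula} is a finite conjunction of constraints
$S(v_1,\dots,v_r)$ with $S\in\Gamma$. We regard it as a set of constraints.
Equality and quantifiers are not built in. For consistency and entailment, a set
of formul\ae\ stands for its conjunction. The problem $\CSP(\Gamma)$ asks
whether a $\Gamma$-formula is consistent. We call $\Gamma$ \emph{$\eps$-valid}
if for some $d\in D$ every relation of $\Gamma$ contains $(d,\dots,d)$. In that
case all $\Gamma$-formul\ae\ are consistent.

We add to $\Lambda$ all relations obtained from its members by identifying
coordinates. This does not change which claims can be expressed. It lets us
write each constraint of a claim as $R(\x)$, where $\x=(x_1,\dots,x_k)$ consists
of distinct variables.

A \emph{template} is a finite nonempty set $A$ with a relation $S^A$ of the
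appropriate arity for each $S\in\Gamma$. Formul\ae\ can be evaluated in any
template, and $D$ is the default one. For $a\in A^k$, let $(A,a)$ be $A$
expanded by the unary relations $\{a_1\},\dots,\{a_k\}$.

A \emph{polymorphism} of a finite structure $C$ is a map $f\colon C^I\to C$, with
$I$ finite and nonempty, that preserves all relations when applied
coordinatewise. For $\rho\colon I\to J$, the map $f^\rho(w)=f(w\circ\rho)$ on
$C^J$ is again a polymorphism. A \emph{Siggers polymorphism} is a 4-ary one
satisfying $f(p,q,r,p)=f(q,p,q,r)$ for all $p,q,r$.

\subsection{Related complexity classifications}

We use the CSP dichotomy theorem in the following form. Its first part is due to
Bulatov \cite{Bul} and Zhuk \cite{Zhuk}. For the second part and the formulation
see \cite{Sig,KMM,BOP}.

\begin{theorem}\label{thm:csp}
Let $C$ be a finite structure with finitely many relations.
\begin{enumerate}
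\item If $C$ has a Siggers polymorphism, then $\CSP(C)$ is in $\PT$.
\item Otherwise $\CSP(C)$ is $\NP$-complete, and one can assign to each
polymorphism $f\colon C^I\to C$ an index $\xi(f)\in I$ so that
$\xi(f^\rho)=\rho(\xi(f))$ for all $\rho\colon I\to J$.
\end{enumerate}
\end{theorem}

For a Boolean language $\Gamma=\Lambda$ of nontrivial relations, \cite{CES}
proves the following. If $\Gamma$ is Schaefer (Horn, dual Horn, bijunctive or
affine), then $\ARG$ is in $\PT$ or $\NP$-complete according as $\Gamma$ is
$\eps$-valid or not. Otherwise it is $\coNP$-complete or $\Sig$-complete,
respectively. The problem $\CHK$ is in $\PT$ for Schaefer languages and
$\DP$-complete otherwise. The problem $\REL$ is in $\PT$ for positive or
negative languages, $\NP$-complete for the other Schaefer languages, and
$\Sig$-complete otherwise.

Implication between Boolean $\Gamma$-formul\ae\ is in $\PT$ for Schaefer
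languages and $\coNP$-complete otherwise \cite{SS}. Jonsson, Lagerkvist and
Osipov \cite{JLO} relate implication to CSPs with few alien constraints. Over
finite domains they obtain a parameterized dichotomy for the latter, but leave
open the sharper form needed to classify implication (see Remark~\ref{rem:imp}).
Guzm\'an-Pro and Martin \cite{GM} show that a finite-domain CSP, restricted to
the positive instances of another one, is again equivalent to a finite-domain
CSP. Lemma~\ref{lem:product} is a version of this reduction with distinguished
variables.

\section{Argumentation problems}\label{sec:problems}

\begin{definition}[\cite{BH01}]
A pair $(\Phi,\alpha)$ is an \emph{argument}, with \emph{support} $\Phi$ and
\emph{claim} $\alpha$, if $\Phi$ is consistent and entails $\alpha$, while no
proper subset of $\Phi$ entails $\alpha$. It is an argument \emph{in $\Delta$}
if $\Phi\subseteq\Delta$.
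\end{definition}

\begin{definition}[\cite{BH01,BH08}]
An \emph{undercut} of a support $\Phi$ is a consistent set
$\Psi\subseteq\Delta$ that is minimal subject to $\Psi\cup\Phi$ being
inconsistent. The \emph{argument tree} of $(\Phi,\alpha)$ has root $\Phi$. The
children of a node are all its undercuts, except those contained in the union of
that node and its ancestors. A node is \emph{undefeated} if none of its children
is undefeated.
\end{definition}

These undercuts are the supports of the canonical undercuts of \cite{BH01}.
Their claims $\neg\bigwedge\Phi$ are implicit and need not be
$\Lambda$-formul\ae. In the following problems $\Delta$ and $\Phi$ are finite
sets of $\Gamma$-formul\ae\ and $\alpha$ is a $\Lambda$-formula.

\problemdef{$\ARG(\Gamma,\Lambda)$.}{$(\Delta,\alpha)$.}
{Is there an argument for $\alpha$ in $\Delta$?}
\problemdef{$\CHK(\Gamma,\Lambda)$.}{$(\Phi,\alpha)$.}
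{Is $(\Phi,\alpha)$ an argument?}
\problemdef{$\REL(\Gamma,\Lambda)$.}{$(\Delta,\alpha,\psi)$ with
$\psi\in\Delta$.}{Is there an argument $(\Phi,\alpha)$ in $\Delta$ with
$\psi\in\Phi$?}
\problemdef{$\WFP(\Gamma,\Lambda)$.}{$(\Delta,\alpha)$.}
{Is there an argument for $\alpha$ in $\Delta$ whose argument tree has an
undefeated root?}

We omit $\Lambda$ when it equals $\Gamma$. As in the propositional case, $\ARG$
and $\REL$ are in $\Sig$ and $\CHK$ is in $\DP$. An argument tree has depth at
most $|\Delta|$, so a depth-first evaluation puts $\WFP$ in $\PSPACE$.

A $k$-ary $R\in\Lambda$ is \emph{provable} if $R\ne D^k$ and some consistent
$\Gamma$-formula entails $R(\x)$. The pair $(\Gamma,\Lambda)$ is
\emph{degenerate} if no relation is provable. Then only tautological claims have
arguments, their support is empty, and all four problems are trivially in
$\PT$. \emph{From now on $(\Gamma,\Lambda)$ is nondegenerate.} This is automatic
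if $\Lambda=\Gamma$ and some relation is not of the form $D^k$.

In reductions we tacitly keep the listed members of a knowledge base distinct,
by adding to each one a constraint on its own fresh, distinct variables. This
affects neither consistency nor the entailment of the claim.

\section{Methods and technical tools}\label{sec:tools}

\subsection{Conflicts}

\begin{definition}
For $n\ge2$, an \emph{$n$-conflict} is a list of $n$ $\Gamma$-formul\ae\ that is
inconsistent although any $n-1$ of them are jointly consistent. The language
$\Gamma$ is \emph{Helly} if it has no 3-conflict.
\end{definition}

The last item of the next lemma is a case of the criterion by one-tolerant
powers in \cite{LLT}. It shows that the Helly property is decidable.

\begin{lemma}\label{lem:conflict}
\begin{enumerate}
\item If $\Gamma$ is not $\eps$-valid, then it has a 2-conflict.
\item If $\Gamma$ is Helly, then every minimal inconsistent set of
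$\Gamma$-formul\ae\ has at most two members, and $\CSP(\Gamma)$ is in $\PT$.
\item $\Gamma$ is Helly if and only if some $f\colon D^3\to D$ has the following
property for all $S\in\Gamma$: if at least two of the tuples $t_1,t_2,t_3$ lie in
$S$, then $f(t_1,t_2,t_3)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimal inconsistent set with at least $n$ members yields an $n$-conflict:
split it into $n$ nonempty parts and conjoin each part. This proves the first
assertion of (2). The second follows by testing all sets of at most two
constraints.

For (1), take a set $V$ of $|D|^2$ variables. For each injection
$\iota\colon D\to V$, let $\beta_\iota$ consist of the constraints
$S(\iota(e_1),\dots,\iota(e_r))$ with $S\in\Gamma$ and $(e_1,\dots,e_r)\in S$.
Each $\beta_\iota$ is consistent. Every assignment to $V$ is constant on the
image of some $\iota$, and then violates $\beta_\iota$, since $\Gamma$ is not
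$\eps$-valid. So the $\beta_\iota$ contain a minimal inconsistent set with at
least two members.

For (3), suppose that $f$ exists and that $\beta_1,\beta_2,\beta_3$ are pairwise
consistent. Let $h_i$ satisfy the two formul\ae\ other than $\beta_i$. Then
$v\mapsto f(h_1(v),h_2(v),h_3(v))$ satisfies all three. Conversely, use the
elements of $D^3$ as variables. Let $\beta_i$ consist of the constraints
satisfied by both projections $D^3\to D$ other than the $i$th. These three
formul\ae\ are pairwise consistent, and a common model is an operation $f$ as
required.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $H$ be a family of 2- or 3-element subsets of a finite set $Z$. Suppose that
$\Gamma$ has an $|h|$-conflict for each $h\in H$. Then one can construct
formul\ae\ $\eta_z$, $z\in Z$, on fresh variables, such that
$\{\eta_z\mid z\in W\}$ is consistent if and only if $W$ includes no member of
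$H$.
\end{lemma}

\begin{proof}
For each $h\in H$ take a copy of a fixed $|h|$-conflict on its own variables,
and give one of its formul\ae\ to each element of $h$. Let $\eta_z$ be the
conjunction of the formul\ae\ given to $z$.
\end{proof}

We say that the $\eta_z$ \emph{realize} $H$.

\subsection{Extremal tuples}

Fix a template $A$ and distinct variables $\x=(x_1,\dots,x_k)$. Let
$\pi_A(\varphi)\subseteq A^k$ be the set of values that $\x$ takes in the models
of $\varphi$ in $A$. Variables not occurring in $\varphi$ are unconstrained.

For $a\in A^k$, the \emph{canonical formula} $\kappa_a$ has the variables $\x$
and further variables $y_e$, $e\in A$. It consists of all constraints on these
variables that are satisfied by $\x\mapsto a$, $y_e\mapsto e$. Write
$a\preceq b$ if $b\in\pi_A(\kappa_a)$. Given $Q\subseteq A^k$, a tuple
$a\notin Q$ is \emph{extremal for $Q$} if $a\preceq b$ and $b\notin Q$ imply
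$b\preceq a$.

The next lemma adapts a standard argument for unions of CSPs, see \cite{Fon}.

\begin{lemma}\label{lem:extremal}
\begin{enumerate}
\item If $a\in\pi_A(\varphi)$, then some substitution that fixes $\x$ and sends
all other variables to variables $y_e$ maps $\varphi$ into $\kappa_a$. Hence
$\pi_A(\kappa_a)\subseteq\pi_A(\varphi)$.
\item $\pi_A(\varphi)\not\subseteq Q$ if and only if $\pi_A(\varphi)$ contains a
tuple extremal for $Q$.
\item Let $a$ be extremal for $Q$, and let $\varphi$ avoid the variables $y_e$.
Then $\pi_A(\kappa_a\wedge\varphi)\subseteq Q$ if and only if
$a\notin\pi_A(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a model $h$ of $\varphi$ with $h(\x)=a$, and substitute $y_{h(v)}$ for
each variable $v$ outside $\x$.

(2) By (1), $\preceq$ is a preorder and $\pi_A(\varphi)$ is closed upwards. Every
tuple of the finite set $A^k\setminus Q$ lies below an extremal one.

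(3) The two formul\ae\ share at most the variables $\x$, so
$\pi_A(\kappa_a\wedge\varphi)=\pi_A(\kappa_a)\cap\pi_A(\varphi)$. If
$a\in\pi_A(\varphi)$, this set contains $a\notin Q$. Conversely, suppose it
contains some $b\notin Q$. Then $a\preceq b$, hence $b\preceq a$, and so
$a\in\pi_A(\varphi)$.
\end{proof}

By (1), a relation $R\ne D^k$ is provable if and only if $\kappa_s\models R(\x)$
for some $s\in D^k$. Degeneracy is therefore decidable.

We next need a reduction from 3-SAT that translates each clause separately and
uses no equality constraints. We arrange the usual long code construction (see
\cite{BBKO}) to have this form.

\begin{lemma}\label{lem:gadget}
Suppose that $(A,a)$ has no Siggers polymorphism. Then one can assign a
$\Gamma$-formula $\gamma_c$ to each clause $c$ so that, for every 3-CNF $F$,
\[
a\in\pi_A\Bigl(\bigwedge_{c\in F}\gamma_c\Bigr)
\quad\Longleftrightarrow\quad F\text{ is satisfiable}.
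\]
\end{lemma}

\begin{proof}
We may assume that each clause has three distinct variables. Indeed, tautologies
can be dropped, and a shorter clause is equivalent to the conjunction of its
paddings, in all sign patterns, by reserved variables. Let $I_c$ be the set of
the seven satisfying assignments of $c$.

For $p\in A$, let $z_p$ be $x_i$ for the least $i$ with $a_i=p$, or a new
variable if there is no such $i$. To each $w\in A^{I_c}$ we attach a variable
$\langle w\rangle_c$:
\begin{itemize}
\item If $w$ is constant with value $p$, it is $z_p$.
\item If there are a variable $v$ of $c$ and $p_0\ne p_1$ with
$w(\sigma)=p_{\sigma(v)}$ for all $\sigma\in I_c$, it is $(v,p_0,p_1)$.
\item Otherwise it is $(c,w)$.
\end{itemize}
In the second case the triple is unique, because any two variables of $c$ take
all four pairs of values on $I_c$. Let $\gamma_c$ consist of all constraints
$S(\langle w_1\rangle_c,\dots,\langle w_r\rangle_c)$ such that
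$(w_1(\sigma),\dots,w_r(\sigma))\in S^A$ for every $\sigma\in I_c$.

Suppose that $\tau$ satisfies $F$, and let $\tau_c\in I_c$ be its restriction to
the variables of $c$. Assign $\x\mapsto a$, $z_p\mapsto p$,
$(v,p_0,p_1)\mapsto p_{\tau(v)}$ and $(c,w)\mapsto w(\tau_c)$. Each
$\langle w\rangle_c$ then has value $w(\tau_c)$, so all the $\gamma_c$ hold.

Conversely, let $h$ satisfy all the $\gamma_c$ with $h(\x)=a$, and extend it
arbitrarily to unused variables. Then $f_c(w)=h(\langle w\rangle_c)$ is a
polymorphism of $(A,a)$. For a variable $v$ of $c$ define
$\rho_v\colon I_c\to\{0,1\}$ by $\rho_v(\sigma)=\sigma(v)$. The value
$f_c^{\rho_v}(p_0,p_1)$ is $h(z_{p_0})$ if $p_0=p_1$, and $h((v,p_0,p_1))$
otherwise. Thus $f_c^{\rho_v}$ does not depend on $c$. With $\xi$ from
Theorem~\ref{thm:csp}, we may therefore put
\[
\tau(v)=\xi(f_c^{\rho_v})=\rho_v(\xi(f_c)).
\]
On the variables of $c$, the assignment $\tau$ agrees with $\xi(f_c)\in I_c$. So
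it satisfies $F$.
\end{proof}

\begin{remark}\label{rem:imp}
For $A=D$ these lemmas classify implication from a $\Gamma$-formula to a
$\Lambda$-formula over any finite domain. If $(D,t)$ has a Siggers polymorphism
whenever $t$ is extremal for some $R\in\Lambda$, the problem is in $\PT$ by
Lemma~\ref{lem:extremal}(2). Otherwise, for an offending pair $R,t$, the formula
$\kappa_t\wedge\bigwedge_{c\in F}\gamma_c$ entails $R(\x)$ exactly when $F$ is
unsatisfiable, and the problem is $\coNP$-complete. This formula may be
inconsistent, however, and then it cannot be part of a support.
\end{remark}

\subsection{Entailment from consistent formul\ae}

Let $E$ be the template on the set $D^D$ of all maps $D\to D$, with
\[
S^E=\{(g_1,\dots,g_r)\mid (g_1(e_1),\dots,g_r(e_r))\in S
\text{ for all }(e_1,\dots,e_r)\in S\}.
\]
For a $k$-ary $R\in\Lambda$ and $s\in D^k$, put
\[
R_s=\{(g_1,\dots,g_k)\in E^k\mid (g_1(s_1),\dots,g_k(s_k))\in R\}.
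\]
For a $\Gamma$-formula $\varphi$, let $\varphi^s$ consist of the constraints
$S((v_1,e_1),\dots,(v_r,e_r))$, where $S(v_1,\dots,v_r)$ belongs to $\varphi$ and
$(e_1,\dots,e_r)\in S$. In $\varphi^s$ the variable $(x_i,s_i)$ is renamed $x_i$.

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item $(\varphi\wedge\varphi')^s=\varphi^s\wedge\varphi'^s$, and the assignment
$(v,e)\mapsto e$ satisfies every $\varphi^s$.
\item $\varphi^s\models R(\x)$ if and only if $\pi_E(\varphi)\subseteq R_s$.
\item If $\varphi^s\models R(\x)$, then $\varphi\models R(\x)$. The converse
holds if $s\in\pi_D(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), an assignment $h$ satisfies $\varphi^s$ in $D$
exactly when $v\mapsto h(v,\cdot)$ satisfies $\varphi$ in $E$. For (3), a model
$h$ of $\varphi$ gives the model $(v,e)\mapsto h(v)$ of $\varphi^s$. Conversely,
if $m$ is a model of $\varphi$ with $m(\x)=s$, then a model $h$ of $\varphi^s$
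gives the model $v\mapsto h(v,m(v))$ of $\varphi$. Both constructions preserve
the value of $\x$.
\end{proof}

\begin{definition}
A \emph{critical triple} $(R,s,g)$ consists of a $k$-ary $R\in\Lambda$, a tuple
$s\in D^k$, and a tuple $g\in E^k$ extremal for $R_s$. The pair
$(\Gamma,\Lambda)$ is \emph{tame} if $(E,g)$ has a Siggers polymorphism for every
critical triple $(R,s,g)$.
\end{definition}

There are finitely many critical triples, so tameness is decidable. If $\Gamma$
has an idempotent Siggers polymorphism, then it acts pointwise as one on $E$. In
that case $(\Gamma,\Lambda)$ is tame for every $\Lambda$.

Given a critical triple, put $\widehat\varphi=(\kappa_g\wedge\varphi)^s$, where
$\kappa_g$ is formed in $E$ and its variables $y_e$ are fresh. This operation
commutes with conjunction, and all formul\ae\ $\widehat\varphi$ have a common
model. By Lemmas~\ref{lem:product}(2) and~\ref{lem:extremal}(3),
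\begin{equation}\label{eq:hat}
\widehat\varphi\models R(\x)\quad\Longleftrightarrow\quad
g\notin\pi_E(\varphi).
\end{equation}

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item If $(\Gamma,\Lambda)$ is tame, then a polynomial-time algorithm decides
$\varphi\models\alpha$ for all consistent $\Gamma$-formul\ae\ $\varphi$ and all
$\Lambda$-formul\ae\ $\alpha$.
\item Otherwise there are a provable $R\in\Lambda$ and a logspace map
$F\mapsto[F]$ from 3-CNFs to $\Gamma$-formul\ae\ such that
\begin{enumerate}
\item $[F\wedge G]=[F]\wedge[G]$,
\item all formul\ae\ $[F]$ have a common model, and
\item $[F]\models R(\x)$ if and only if $F$ is unsatisfiable.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Treat each constraint $R(\x)$ of $\alpha$ separately. As $\varphi$ is
consistent, Lemma~\ref{lem:product} shows that $\varphi\models R(\x)$ if and only
if $\pi_E(\varphi)\subseteq R_s$ for some $s$. By Lemma~\ref{lem:extremal}(2),
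this inclusion holds exactly when $g\notin\pi_E(\varphi)$ for all critical
triples $(R,s,g)$. Each of these constantly many tests is an instance of
$\CSP(E,g)$, which is in $\PT$.

(2) Choose a critical triple for which $(E,g)$ has no Siggers polymorphism. Take
the $\gamma_c$ of Lemma~\ref{lem:gadget} for $(E,g)$, and put
$[F]=\widehat\varphi$ with $\varphi=\bigwedge_{c\in F}\gamma_c$. Properties (a)
and (b) were noted above, and (c) follows from~\eqref{eq:hat}. By (b) and (c),
$R$ is provable.
\end{proof}

\subsection{Local and bounded pairs}

\begin{definition}
The pair $(\Gamma,\Lambda)$ is \emph{local} if, for all $R\in\Lambda$, every
$\Gamma$-formula that does not entail $R(\x)$ has a model that falsifies $R(\x)$
and is constant outside $\x$. It is \emph{bounded} if there is an $N$ such that,
for all $R\in\Lambda$, every consistent $\Gamma$-formula that entails $R(\x)$
contains at most $N$ constraints that together entail $R(\x)$.
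\end{definition}

By Lemma~\ref{lem:extremal}(1), it is enough to test locality on the formul\ae\
$\kappa_t$ with $t\in D^k\setminus R$. So locality is decidable. For boundedness
see Lemma~\ref{lem:bounded}.

\begin{lemma}\label{lem:local}
If $(\Gamma,\Lambda)$ is local, then it is bounded and $\Gamma$ is $\eps$-valid.
If it is bounded, then it is tame.
\end{lemma}

\begin{proof}
Assume locality. Choose a provable $R$ and a tuple $t\notin R$. Then $\kappa_t$
has a model giving all the $y_e$ one value $d$. It contains
$S(y_{e_1},\dots,y_{e_r})$ whenever $(e_1,\dots,e_r)\in S\in\Gamma$, so $\Gamma$
is $\eps$-valid. Next let $\varphi\models R(\x)$, with $R\in\Lambda$ arbitrary.
At most $|D|^{k+1}$ assignments falsify $R(\x)$ and are constant outside $\x$.
For each, select a constraint of $\varphi$ that it violates. By locality the
selected constraints entail $R(\x)$.

Now suppose that the pair is not tame. Given $N$, take a minimally unsatisfiable
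3-CNF $F$ with more than $N$ clauses. Any $N$ constraints of $[F]$ lie in $[F']$
for a proper subset $F'$ of $F$. So they do not entail $R(\x)$, although $[F]$ is
consistent and does.
\end{proof}

\section{The complexity of $\ARG$}\label{sec:arg}

An argument exists as soon as some consistent subset of $\Delta$ entails the
claim. Conflicts make the choice of this subset hard, and a failure of tameness
makes the entailment test hard. We show that the two difficulties combine.

\begin{proposition}\label{prop:argnp}
If $\Gamma$ is not $\eps$-valid, then $\ARG(\Gamma,\Lambda)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
Let $F$ be a 3-CNF with clauses $c_1,\dots,c_m$. We first construct an argument
$(\{\theta_1,\dots,\theta_m\},\alpha)$ whose support has $m$ members. Fix a
provable $R$ and a consistent $\theta\models R(\x)$. Let the $\theta_j$ be copies
of $\theta$ on disjoint variables, and let $\alpha$ be the conjunction of the
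corresponding copies of $R(\x)$.

By Lemmas~\ref{lem:conflict} and~\ref{lem:realize}, we can realize the pairs
$\{v,\neg v\}$ of complementary literals by formul\ae\ $\eta_\ell$. Let $\Delta$
contain, for each literal $\ell$, the formula
\[
\delta_\ell=\eta_\ell\wedge\bigwedge_{j:\,\ell\in c_j}\theta_j .
\]
The set $\{\delta_\ell\mid\ell\in L\}$ is consistent exactly when $L$ has no
complementary pair. In that case it entails $\alpha$ exactly when every
$\theta_j$ occurs in it, that is, when $L$ meets every clause. So an argument
exists if and only if $F$ is satisfiable.
\end{proof}

\begin{proposition}\label{prop:argsig}
If $\Gamma$ is not $\eps$-valid and $(\Gamma,\Lambda)$ is not tame, then
$\ARG(\Gamma,\Lambda)$ is $\Sig$-hard.
\end{proposition}

\begin{proof}
Given an instance $(F,V)$ of QSAT$_2$, realize the pairs $\{v,\neg v\}$,
$v\in V$, by formul\ae\ $\eta_\ell$. With the notation of
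Proposition~\ref{prop:key}(2), put
\[
\Delta=\{[F]\}\cup\{[\ell]\wedge\eta_\ell\mid\ell\text{ a literal over }V\},
\qquad\alpha=R(\x).
\]
A subset of $\Delta$ is consistent exactly when its set $L$ of literals has no
complementary pair. It then entails $\alpha$ exactly when it contains $[F]$ and
$F\wedge\bigwedge L$ is unsatisfiable. Any such $L$ extends to a full assignment
to $V$ with the same property. So an argument exists if and only if $(F,V)$ is a
positive instance.
\end{proof}

\begin{theorem}\label{thm:arg}
The problem $\ARG(\Gamma,\Lambda)$ is
\begin{enumerate}
\item in $\PT$ if $(\Gamma,\Lambda)$ is tame and $\Gamma$ is $\eps$-valid,
\item $\NP$-complete if $(\Gamma,\Lambda)$ is tame and $\Gamma$ is not
$\eps$-valid,
\item $\coNP$-complete if $(\Gamma,\Lambda)$ is not tame and $\Gamma$ is
$\eps$-valid,
\item $\Sig$-complete otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
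For $\eps$-valid $\Gamma$ the question is whether $\Delta\models\alpha$. This is
in $\coNP$, and in $\PT$ for tame pairs. For the other pairs,
$F\mapsto(\{[F]\},R(\x))$ proves $\coNP$-hardness. In case (2), guess a subset
of $\Delta$ together with a model of it, and apply
Proposition~\ref{prop:key}(1). The remaining lower bounds are
Propositions~\ref{prop:argnp} and~\ref{prop:argsig}.
\end{proof}

\section{The complexity of $\CHK$}\label{sec:check}

Over larger domains the Boolean dichotomy for verification becomes a trichotomy.

\begin{theorem}\label{thm:check}
The problem $\CHK(\Gamma,\Lambda)$ is
\begin{enumerate}
\item in $\PT$ if $(\Gamma,\Lambda)$ is tame and $\Gamma$ has a Siggers
polymorphism,
\item $\NP$-complete if $(\Gamma,\Lambda)$ is tame and $\Gamma$ has no Siggers
polymorphism,
\item $\DP$-complete if $(\Gamma,\Lambda)$ is not tame.
\end{enumerate}
\end{theorem}

\begin{proof}
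Let the pair be tame. Once $\Phi$ is known to be consistent,
Proposition~\ref{prop:key}(1) decides whether $\Phi$ and the sets
$\Phi\setminus\{\varphi\}$ entail $\alpha$. So the problem is in $\NP$, and it is
in $\PT$ whenever $\CSP(\Gamma)$ is.

For hardness in (2), fix a provable $R$ and a consistent $\theta\models R(\x)$.
If $\varphi$ shares no variable with $\theta$ or $\x$, then
$(\{\varphi\wedge\theta\},R(\x))$ is an argument exactly when $\varphi$ is
consistent. This is a reduction from $\CSP(\Gamma)$.

For (3), take an instance $(F,G)$ of SAT-UNSAT and a new variable $z$. Convert
$F\wedge\bigwedge_{c\in G}(\neg z\vee c)$ into a 3-CNF $K$ by splitting clauses
with auxiliary variables. The set $\{[K],[z]\}$ is consistent, and
$[z]\not\models R(\x)$. Hence it is the support of an argument for $R(\x)$
exactly when $K$ is satisfiable and $K\wedge z$ is not. This means that $F$ is
satisfiable and $G$ is not.
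\end{proof}

The second case occurs with $\Lambda=\Gamma$, and co-clones do not separate it
from the third.

\begin{example}\label{ex:four}
Let $D=\{0,1\}^2$. Let $R'$ contain the triples over $D$ whose first coordinates
are not all equal. Let $R$ contain those triples of $R'$ in which some second
coordinate is $1$. Put $\Gamma_1=\{R\}$ and $\Gamma_2=\{R,R'\}$.

A consistent $\Gamma_1$-formula entails $R(x,y,z)$ if and only if one of its
constraints has all its variables in $\{x,y,z\}$. Such a constraint clearly
suffices. If there is none, take a model and reset the second coordinates to $0$
on $x,y,z$ and to $1$ elsewhere. The result is a model that falsifies
$R(x,y,z)$. So $(\Gamma_1,\Gamma_1)$ is bounded, and hence tame. Moreover
$\Gamma_1$ is not $\eps$-valid, and $\CSP(\Gamma_1)$ is the $\NP$-complete
not-all-equal satisfiability problem. By the proofs above, $\ARG(\Gamma_1)$ and
$\CHK(\Gamma_1)$ are $\NP$-complete.

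The two languages generate the same co-clone, since
\[
R'(x,y,z)\equiv\exists x'\exists u\;
R(x,x,u)\wedge R(x',x',u)\wedge R(x',y,z).
\]
But $\{R'\}$-formul\ae\ behave exactly like Boolean not-all-equal formul\ae. By
\cite{CES}, $\ARG(\Gamma_2)$ is therefore $\Sig$-complete and $\CHK(\Gamma_2)$ is
$\DP$-complete.
\end{example}

\section{The complexity of $\REL$}\label{sec:rel}

\begin{theorem}\label{thm:rel}
The problem $\REL(\Gamma,\Lambda)$ is
\begin{enumerate}
\item in $\PT$ if $(\Gamma,\Lambda)$ is local,
\item $\NP$-complete if $(\Gamma,\Lambda)$ is tame but not local,
\item $\Sig$-complete if $(\Gamma,\Lambda)$ is not tame.
\end{enumerate}
\end{theorem}

The cases are disjoint by Lemma~\ref{lem:local}. Call
$\Phi\subseteq\Delta\setminus\{\psi\}$ a \emph{witness} if $\Phi\cup\{\psi\}$ is
consistent and entails $\alpha$, while $\Phi\not\models\alpha$. An instance is
positive exactly when it has a witness, since every subset of $\Phi\cup\{\psi\}$
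that entails $\alpha$ must then contain $\psi$. For tame pairs we can guess a
witness and a model, which gives membership in $\NP$. The next three propositions
complete the proof. The first extends the algorithm of \cite{CES} for positive
formul\ae.

\begin{proposition}
If $(\Gamma,\Lambda)$ is local, then $\REL(\Gamma,\Lambda)$ is in $\PT$.
\end{proposition}

\begin{proof}
All $\Gamma$-formul\ae\ are consistent by Lemma~\ref{lem:local}. Let $M$ be the
set of assignments that falsify some constraint $R(\x)$ of $\alpha$ and are
constant outside the variables of that constraint. It has $O(|\alpha|)$ members.
By locality, a formula entails $\alpha$ exactly when no member of $M$ satisfies
it.

For $m\in M$, let $\Phi_m$ be the set of formul\ae\ in $\Delta\setminus\{\psi\}$
satisfied by $m$. Accept if $\Phi_m\cup\{\psi\}\models\alpha$ for some $m$. Such
a set $\Phi_m$ is a witness. Conversely, any witness is satisfied by some
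$m\in M$. It is then contained in $\Phi_m$, and the algorithm accepts.
\end{proof}

\begin{proposition}
If $(\Gamma,\Lambda)$ is not local, then $\REL(\Gamma,\Lambda)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
If $\Gamma$ is not $\eps$-valid, we reduce from $\ARG$ as in \cite{CES}. Take a
provable $R$ and a consistent $\theta\models R(\x)$ on fresh variables, and map
$(\Delta,\alpha)$ to $(\Delta\cup\{\theta\},\alpha\wedge R(\x),\theta)$.

Now let $\Gamma$ be $\eps$-valid, and let $R$ and $\varphi$ violate locality. By
Lemma~\ref{lem:extremal}(2), $\pi_D(\varphi)$ contains a tuple $t$ extremal for
$R$. We claim that there are formul\ae\ $\beta,\beta'$ with
\[
t\in\pi_D(\beta),\qquad t\in\pi_D(\beta'),\qquad
t\notin\pi_D(\beta\wedge\beta').
\]
Suppose not. Let $\varphi$ have $n$ variables outside $\x$, and conjoin all
copies of $\varphi$ obtained by renaming these injectively into a set of $n|D|$
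new variables. The conjunction has a model with $\x\mapsto t$. Some $n$ of the
new variables receive the same value. So $\varphi$ has a model with
$\x\mapsto t$ that is constant outside $\x$, a contradiction.

Let $F$ be a 3-CNF with clauses $c_1,\dots,c_m$. For each variable $v$ of $F$
take a copy $(\beta_v,\beta_{\neg v})$ of the pair $(\beta,\beta')$, keeping $\x$
and making all other variables fresh. By Lemma~\ref{lem:extremal}(3), for every
set $L$ of literals,
\[
\kappa_t\wedge\bigwedge_{\ell\in L}\beta_\ell\models R(\x)
\quad\Longleftrightarrow\quad L\text{ has a complementary pair}.
\]
In particular $R$ is provable. Let $\psi$ entail $R(\x)$ and have all its other
variables fresh. Let $\theta_1,\dots,\theta_m$ be copies of $\psi$ on new,
pairwise disjoint sets of variables, with $\theta_j\models R(\x^j)$. Put
\[
\delta_\ell=\kappa_t\wedge\beta_\ell\wedge\bigwedge_{j:\,\ell\in c_j}\theta_j,
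\qquad
\alpha=R(\x)\wedge\bigwedge_{j=1}^m R(\x^j),
\]
and let $\Delta$ consist of $\psi$ and the $\delta_\ell$. For
$\Phi=\{\delta_\ell\mid\ell\in L\}$, we have $\Phi\cup\{\psi\}\models\alpha$
exactly when $L$ meets every clause. In that case $\Phi\not\models\alpha$ exactly
when $L$ has no complementary pair. So a witness exists if and only if $F$ is
satisfiable.
\end{proof}

\begin{proposition}
If $(\Gamma,\Lambda)$ is not tame, then $\REL(\Gamma,\Lambda)$ is $\Sig$-hard.
\end{proposition}

\begin{proof}
Given an instance $(F,V)$ of QSAT$_2$, put $\psi=[F]$ and $\alpha=R(\x)$. Let
$\Delta$ consist of $\psi$ and the formul\ae\ $[\ell]$ for the literals $\ell$
over $V$. By Proposition~\ref{prop:key}(2), $\{[\ell]\mid\ell\in L\}$ is a
witness exactly when $\bigwedge L$ is satisfiable and $F\wedge\bigwedge L$ is
not. Such an $L$ exists if and only if $(F,V)$ is a positive instance.
\end{proof}

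\section{The complexity of $\WFP$}\label{sec:wfp}

An argument tree is the tree of a game in which the players alternately present
undercuts and a player without a move loses. The root is undefeated exactly when
the player who must undercut it loses. Which game arises depends on the size of
the conflicts.

\begin{theorem}\label{thm:wfp}
If $\Gamma$ is not Helly, then $\WFP(\Gamma,\Lambda)$ is $\PSPACE$-complete. If
$\Gamma$ is Helly, then $\WFP(\Gamma,\Lambda)$ is
\begin{enumerate}
\item in $\PT$ if $(\Gamma,\Lambda)$ is tame and $\Gamma$ is $\eps$-valid,
\item $\NP$-complete if $(\Gamma,\Lambda)$ is tame and $\Gamma$ is not
$\eps$-valid,
\item $\coNP$-complete if $(\Gamma,\Lambda)$ is not tame and $\Gamma$ is
$\eps$-valid,
\item $\Sig$-complete otherwise.
\end{enumerate}
\end{theorem}

For $\eps$-valid $\Gamma$ there are no undercuts, so $\WFP$ coincides with
$\ARG$. This gives (1) and (3). The following propositions give the rest.

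\begin{proposition}\label{prop:vertex}
If $\Gamma$ is Helly, then one can decide in polynomial time whether a given
support is undefeated in its argument tree. Consequently $\WFP(\Gamma,\Lambda)$
is in $\Sig$, and in $\NP$ if the pair is tame.
\end{proposition}

\begin{proof}
Let $\Psi$ be an undercut of a consistent set $\Phi'$. By
Lemma~\ref{lem:conflict}(2), $\Psi\cup\Phi'$ has an inconsistent subset with at
most two members. This subset lies in neither $\Psi$ nor $\Phi'$. By minimality,
$\Psi=\{\delta\}$ for a consistent $\delta$ that contradicts a member of $\Phi'$.
Conversely, every such singleton is an undercut.

Given the root $\Phi$, form a graph on a new vertex $v_0$ and the consistent
formul\ae\ of $\Delta\setminus\Phi$. Join two formul\ae\ if they contradict each
other, and join $v_0$ to those that contradict a member of $\Phi$. The graph is
computable in polynomial time, since $\CSP(\Gamma)$ is in $\PT$. The paths from
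the root of the argument tree correspond to the simple paths from $v_0$. So the
game is undirected vertex geography, and Theorem~\ref{thm:geo} applies. For the
last assertion, guess $\Phi$ and verify that it supports an argument, as in
Theorem~\ref{thm:check}.
\end{proof}

\begin{proposition}\label{prop:triangle}
If $\Gamma$ is not $\eps$-valid, then $\WFP(\Gamma,\Lambda)$ is $\NP$-hard. If
moreover the pair is not tame, it is $\Sig$-hard.
\end{proposition}

\begin{proof}
We modify the reductions of Propositions~\ref{prop:argnp} and~\ref{prop:argsig}.
Instead of each pair $\{v,\neg v\}$, realize all three pairs of a triangle
$\{v,\neg v,v^*\}$, and add $\eta_{v^*}$ to $\Delta$. The new formul\ae\ do not
help a consistent set to entail the claim. So the existence of an argument is
unchanged. The minimal inconsistent subsets of $\Delta$ are exactly the sides of
the triangles.

Every argument now has an undefeated root. Indeed, a child of the root is a
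second vertex of a triangle that meets the root. It is undercut by the third
vertex, which has no children because both its neighbours have been used.
\end{proof}

\begin{proposition}\label{prop:edge}
If $\Gamma$ is not Helly, then $\WFP(\Gamma,\Lambda)$ is $\PSPACE$-hard.
\end{proposition}

\begin{proof}
Take an instance of undirected edge geography, on a simple graph with start
vertex $v_0$. Let $Z$ be the set of all its vertices and edges, and let $H$
contain the triple $\{u,v,e\}$ for each edge $e=uv$. Realize $H$ by formul\ae\
$\eta_z$, $z\in Z$. Choose a provable $R$ and a consistent $\theta\models R(\x)$
on fresh variables. Let $\Delta$ consist of $\eta_{v_0}\wedge\theta$ and the
other $\eta_z$, and let $\alpha=R(\x)$. We identify $\Delta$ with $Z$.

The only argument for $\alpha$ has support $\{v_0\}$. The undercuts of a
consistent set $\Phi$ are the minimal sets among the $h\setminus\Phi$, where
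$h\in H$ meets $\Phi$. Thus the children of the root are the sets $\{v,e\}$ with
$e=v_0v$.

Suppose inductively that a path from the root follows a walk from $v_0$ without
repeated edges, and ends in the node $\{v,e\}$, where $e=uv$ is the last edge of
the walk. The undercuts of this node are
\[
\{u\}\qquad\text{and}\qquad\{w,e'\}\quad\text{for the edges }e'=vw\ne e.
\]
All of these are minimal, since $w\ne u$ in a simple graph. The set $\{u\}$ is
excluded, because $u$ belongs to the parent node. The set $\{w,e'\}$ is excluded
exactly when $e'$ has been traversed, since in that case $w$ has been visited as
well.

Hence the argument tree is the game tree of edge geography. Its root is
undefeated exactly when the first player loses. Now apply Theorem~\ref{thm:geo}
and the closure of $\PSPACE$ under complement.
\end{proof}

In the setting of \cite{CES} the classification reads as follows.

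\begin{corollary}
Let $\Gamma$ be a nonempty Boolean language of nontrivial relations. Then
$\WFP(\Gamma)$ is
\begin{enumerate}
\item in $\PT$ if $\Gamma$ is $\eps$-valid and Schaefer,
\item $\coNP$-complete if $\Gamma$ is $\eps$-valid and not Schaefer,
\item $\NP$-complete if $\Gamma$ is not $\eps$-valid and each of its relations is
a conjunction of literals,
\item $\PSPACE$-complete otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases $\WFP=\ARG$, which is classified in \cite{CES}. In the
third, $\Gamma$ is Helly. The pair is also tame, because the minimum of four
arguments is an idempotent Siggers polymorphism.

In the last case $\Gamma$ is not $\eps$-valid, so some $\Gamma$-formula is
equivalent to $x\ne y$ or to $x\wedge\neg y$ \cite[Section~4.2]{CES}. If $x\ne y$
is expressible, the three sides of a triangle form a 3-conflict. If
$x\wedge\neg y$ is expressible, we can impose any literal with the help of a
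fresh variable. Some $S\in\Gamma$ is not a conjunction of literals, so $S(\x)$
has a prime implicate $\ell_1\vee\dots\vee\ell_p$ with $p\ge2$. Then $S(\x)$ and
the formul\ae\ imposing $\neg\ell_1,\dots,\neg\ell_p$ form a minimal inconsistent
set with at least three members. Either way, $\Gamma$ is not Helly.
\end{proof}

\begin{remark}
The $\Sig$-complete case of Theorem~\ref{thm:wfp} occurs on $D=\{0,1\}^2$ with
$\Lambda=\Gamma$. Take the two unary relations that fix the first coordinate,
and a 0-valid non-Schaefer Boolean relation imposed on the second coordinates.
This language is Helly and not $\eps$-valid. Entailment from consistent
formul\ae\ is $\coNP$-hard by \cite{SS}, so the pair is not tame unless
$\PT=\NP$.
\end{remark}

\section{Claims consisting of one constraint}\label{sec:single}

A superscript $1$ denotes the restriction of a problem to claims consisting of a
single constraint. For Boolean languages, the effect of small claims on the first
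three problems was studied in \cite{MMS}.

\begin{theorem}\label{thm:single}
The problems $\ARG^1$, $\CHK^1$, $\REL^1$ and $\WFP^1$ are classified by
Table~\ref{tab}, with the following exceptions.
\begin{enumerate}
\item If $(\Gamma,\Lambda)$ is bounded and $\Gamma$ has a Siggers polymorphism,
then $\ARG^1$ and $\REL^1$ are in $\PT$.
\item If $(\Gamma,\Lambda)$ is bounded and $\Gamma$ is Helly, then $\WFP^1$ is in
$\PT$.
\end{enumerate}
\end{theorem}

A finite structure $C$ has \emph{finite duality} if, for some $N$, every
unsatisfiable instance of $\CSP(C)$ has an unsatisfiable subset of at most $N$
constraints. For $n\ge1$, the structure $P_n(C)$ is defined on
$\{0,\dots,n\}\times C\times C$, with $(0,p,q)$ identified with $(0,p,q')$ and
$(n,p,q)$ identified with $(n,p',q)$. Its relations are unions of $n$ layers. In
layer $j$, a relation $S$ contains the tuples
$((l_1,p_1,q_1),\dots,(l_r,p_r,q_r))$ such that all $l_i\in\{j-1,j\}$ and both
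$(p_1,\dots,p_r)$ and $(q_1,\dots,q_r)$ lie in $S^C$.

\begin{theorem}[Larose, Loten and Tardif \cite{LLT}]\label{thm:llt}
Finite duality is decidable. A finite structure $C$ has finite duality if and
only if there is a homomorphism $P_n(C)\to C$ for some $n$.
\end{theorem}

\begin{lemma}\label{lem:bounded}
The pair $(\Gamma,\Lambda)$ is bounded if and only if $(E,g)$ has finite duality
for every critical triple $(R,s,g)$. In particular, boundedness is decidable. If
$(E,g)$ does not have finite duality, then for each $n$ one can construct in
space $O(\log n)$ formul\ae\ $\lambda_1,\dots,\lambda_n$ such that, for all
$J\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq:layers}
g\notin\pi_E\Bigl(\bigwedge_{j\in J}\lambda_j\Bigr)
\quad\Longleftrightarrow\quad J=\{1,\dots,n\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all the structures $(E,g)$ have finite duality, with common bound
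$N$. Let $\varphi\models R(\x)$ be consistent, and choose $s\in\pi_D(\varphi)$.
By Lemma~\ref{lem:product}, $\pi_E(\varphi)\subseteq R_s$. For each $g$ extremal
for $R_s$, select at most $N$ constraints of $\varphi$ that exclude the value $g$
for $\x$. By Lemmas~\ref{lem:extremal}(2) and~\ref{lem:product}, the at most
$N|E|^k$ selected constraints entail $R(\x)$.

Now suppose that $C=(E,g)$ does not have finite duality. Use the elements of
$P_n(C)$ as variables. For all $l$ and $i$, rename $(l,g_i,g_i)$ as $x_{i'}$,
where $i'$ is least with $g_{i'}=g_i$. Let $\lambda_j$ consist of the
$\Gamma$-constraints of layer $j$. A model of all the $\lambda_j$ in $E$ with
$\x\mapsto g$ would give a homomorphism $P_n(C)\to C$, contrary to
Theorem~\ref{thm:llt}. If layer $j$ is omitted, send $(l,p,q)$ to $p$ for $l<j$
and to $q$ for $l\ge j$. This respects the identifications, is compatible with
$\x\mapsto g$, and satisfies the other layers. So \eqref{eq:layers} holds.

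By \eqref{eq:hat}, it follows that
$(\{\widehat\lambda_1,\dots,\widehat\lambda_n\},R(\x))$ is an argument. No
fewer than $n$ constraints of its support can entail $R(\x)$. As $n$ is
arbitrary, the pair is not bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For a bounded pair, the support of an argument for one constraint has at most $N$
members. Since bounded pairs are tame, we can enumerate and verify all such
supports in polynomial time whenever $\CSP(\Gamma)$ is in $\PT$. Together with
Proposition~\ref{prop:vertex}, this proves (1) and (2).

All upper bounds in the table are inherited. The reductions for $\CHK$, and those
proving hardness for $\coNP$, $\Sig$ or $\PSPACE$, already use claims with one
constraint. It remains to prove the other $\NP$-hardness entries outside the
exceptions.

If $\Gamma$ has no Siggers polymorphism, use the knowledge base
$\{\varphi\wedge\theta\}$ and the claim $R(\x)$ from the proof of
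Theorem~\ref{thm:check}(2). This reduces $\CSP(\Gamma)$ to $\ARG^1$ and to
$\REL^1$. In all remaining cases the pair is not bounded, and we fix a critical
triple $(R,s,g)$ for which $(E,g)$ lacks finite duality.

For $\ARG^1$ and $\WFP^1$, the language is not $\eps$-valid in these cases. The
proofs of Propositions~\ref{prop:argnp} and~\ref{prop:triangle} use only that
$(\{\theta_1,\dots,\theta_m\},\alpha)$ is an argument. By
Lemma~\ref{lem:bounded} we may take $\theta_j=\widehat\lambda_j$ and
$\alpha=R(\x)$.

For $\REL^1$, let $F$ have clauses $c_1,\dots,c_m$, and take
$\lambda_1,\dots,\lambda_{m+1}$ from Lemma~\ref{lem:bounded}. For each variable
$v$ of $F$, let $(\beta_v,\beta_{\neg v})$ be a copy of the two formul\ae\ given
by that lemma for $n=2$, with all variables outside $\x$ fresh. Put
\[
\delta_\ell=\widehat\beta_\ell\wedge\bigwedge_{j:\,\ell\in c_j}\widehat\lambda_j,
\qquad\psi=\widehat\lambda_{m+1},\qquad\alpha=R(\x).
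\]
Let $\Delta$ consist of $\psi$ and the $\delta_\ell$. It is consistent. By
\eqref{eq:hat} and \eqref{eq:layers}, the set $\{\delta_\ell\mid\ell\in L\}$
fails to entail $\alpha$ exactly when $L$ has no complementary pair. In that
case, adding $\psi$ makes it entail $\alpha$ exactly when $L$ meets every clause.
So a witness exists if and only if $F$ is satisfiable.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

We have classified existence, verification, relevance and warrant for all pairs
of finite constraint languages over finite domains, both for conjunctive claims
and for single constraints. The role that Schaefer languages play in the Boolean
case is taken over by tameness. Tameness does not imply that consistency is
tractable, which accounts for the new case of the verification problem. Warrant
is no harder than existence, in terms of complexity classes, when all minimal
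inconsistent sets have at most two members. One conflict of size three makes it
$\PSPACE$-complete.

Our classification does not cover claims containing disjunctions of unbounded
width, or notions of warrant other than the marking of argument trees. Also, the
test for tameness uses a template with $|D|^{|D|}$ elements. It would be useful
to have a criterion on $D$ itself and to know the complexity of deciding it.

\end{document}
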